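# The Green formula and the mean-field limit of inhibitory integrate-and-fire networks on an infinite time interval

Claude

*Autonomous unpublished manuscript*

**Abstract.** A network of $n$ noisy leaky integrate-and-fire neurons with a hard threshold and instantaneous inhibition of arbitrary strength is studied. We prove that it stays within $O(n^{-1/2})$ of its mean-field limit, in mean square and uniformly in time, and that this order is exact. The long-run firing rate is reproduced up to $O(1/n)$. The proof rests on a Green formula for the network and on an a priori estimate for the adjoint nonlocal boundary value problem.

## Introduction

In the integrate-and-fire model, each of $n$ potentials moves as an Ornstein–Uhlenbeck process until it reaches a threshold $V_F$. It then restarts from $V_R<V_F$, and in an inhibitory network all potentials drop by $\kappa/n$. For large $n$ the network is replaced by the equation (see [1, 2, 3])
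$$
p_t-p_{vv}-\big((v+\kappa N)p\big)_v=N\delta_{V_R}\quad(v<V_F),\qquad p|_{V_F}=0,\qquad N=-p_v|_{V_F}. \tag{0.1}
$$
This equation mainly serves to describe long-time regimes. One therefore needs to know whether it approximates the network uniformly in time, and how accurately. The difficulty is that neurons interact through hitting times, so that $N$ is not a continuous function of the empirical measure.

Delarue, Inglis, Rubenthaler and Tanré [4] proved a mean-field limit by compactness, on bounded time intervals and for excitatory coupling. Related models are treated in [5, 6]. We know of no bound, uniform in time, for instantaneous threshold interaction of any nonzero strength. Sharp uniform bounds are known for smooth interactions on the torus [7] and, recently, for the Fleming–Viot system with hard killing [8].

For (0.1) itself, global solvability is due to [9], convergence for weak coupling to [10], and a criterion of linear stability to [11]. Global exponential relaxation for every $\kappa>0$ was recently obtained in [12] by a comparison argument. We claim no priority for that fact. We need a Lipschitz bound for the flow in a norm suited to sampling errors, and we prove it without using [12].

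The method comes from Gurevich [13]. There a nonlocal boundary value problem is paired, through a Green formula, with a nonlocal transmission problem, and estimates for the adjoint take the place of a regularizer. Here the linearization of (0.1) is the transmission problem. Its adjoint turns out to have a nonlocal boundary condition that contains neither $\kappa$ nor the solution at which one linearizes. To apply this to a finite network, we first condition on the spike trains.

For all $\kappa\ge0$ and $V_R<V_F$ we obtain:

1. the rate $n^{-1/2}$, uniformly in time, for the empirical measure and the spike count (Theorem 6.1);
2. approach to the stationary state from any initial configuration, up to an error of exact order $n^{-1/2}$ (Theorem 6.2);
3. an error $O(1/n)$ for the long-run firing rate and time averages (Theorem 7.1).

Several auxiliary ideas are borrowed. The description of a noisy neuron by its hazard rate is classical (see [14]), and we use it with the calculus of point processes [15]. The integral equation in §3 is of Fortet's type [16]. The weighted oscillation argument in §4 follows [17], and the telescoping sum in §6 follows [18].

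In §1 we state the problem and pass to conditional laws. The Green formula is derived in §2. A priori estimates are proved in §3 for bounded time intervals and in §4 for the adjoint problem. They are combined in §5. The main theorems occupy §6, and §7 applies them to the firing rate. Hazard rates are estimated in Appendix A.

## 1. Statement of the problem. Reduction to regular laws

### 1.1. The network and its mean-field limit.

Fix $\kappa\ge0$ and $V_R<V_F$. Put $L=V_F-V_R$ and $I=(-\infty,V_F)$. Any constant noise intensity and external current reduce to this setting by an affine change of $v$. The network is
$$
V^i_t=V^i_0-\int_0^tV^i_s\,ds+\sqrt2B^i_t-LM^i_t-\kappa\ell^n_t,\qquad \ell^n=\frac1n\sum_{j=1}^nM^j .
$$
Here the $B^i$ are independent Brownian motions, independent of $V_0\in I^n$. The process $M^i$ counts the *spikes* of neuron $i$, that is, the times at which $V^i_{t-}=V_F$. Set
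$$
\mu^n_t=\frac1n\sum_i\delta_{V^i_t},\qquad \mathfrak m=1+\frac1n\sum_i\mathbf E|V^i_0|.
$$
We always assume $\mathfrak m<\infty$.

An *input* is a nondecreasing right-continuous function $a\ge0$ on $[0,\infty)$. A neuron with input $a$ obeys
$$
V_t=V_0-\int_0^tV_s\,ds+\sqrt2B_t-LM_t-a_t .
$$
Its laws $p_t$ form a *mean-field solution* if $a_t=\kappa\mathbf EM_t$. Then (0.1) holds weakly, with $N=\frac d{dt}\mathbf EM_t$.

We write $\|\cdot\|$ for the $L^2$ norm. For laws $\mu,\nu$ on $I$, the symbol $\|\mu-\nu\|$ means the $L^2$ distance of their distribution functions (the Cramér distance). Its square is at most $\langle\mu+\nu,V_F-v\rangle$. We also put
$$
\mathcal L_K=\partial_v^2-(v+K)\partial_v,\qquad [w]=w(V_F)-w(V_R),\qquad \theta_\gamma(v)=\int_0^\infty r^{\gamma-1}e^{rv-r^2/2}dr .
$$
For $\gamma>0$ the function $\theta_\gamma$ is increasing and is $O(|v|^{-\gamma})$ at $-\infty$. It satisfies $\mathcal L_0\theta_\gamma=\gamma\theta_\gamma$, and $\theta_1'=1+v\theta_1$.

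Under the input $Kt$, the mean interval between spikes is $\mathcal T(K)=\int_{V_R}^{V_F}\theta_1(v+K)\,dv$, which increases with $K$. So $N\mathcal T(\kappa N)=1$ has exactly one root $N_\infty>0$. The invariant law $p_\infty$ of the neuron with input $\kappa N_\infty t$ is the stationary solution of [2]. It has a Gaussian tail.

### 1.2. Regular laws.

Let $\tau$ be the first spike time of a neuron.

**Definition 1.1.** A law on $I$ is *$\Lambda$-regular* if, for this initial law and every input, $e^{\Lambda t}\mathbf P(\tau>t)$ is nondecreasing. The set of such laws with a finite first moment is denoted by $\mathcal R_\Lambda$.

Thus the hazard rate of $\tau$ is at most $\Lambda$. Regularity is preserved by mixtures and by downward shifts. It is also preserved by passing to the law of $V_t$ given $\tau>t$, because inputs can be concatenated.

**Lemma 1.1.** *There is $\Lambda_0$ with the following properties.*

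(a) *For any initial law, any input and $t\ge1$, the law of $V_t$ given $\tau>t$ is $\Lambda_0$-regular.*

(b) *A law $\pi$ satisfying*
$$
\pi([V_F-r,V_F))\le Ar^2\qquad(r>0) \tag{1.1}
$$
*is $\Lambda$-regular for some $\Lambda=\Lambda(A)$. The law $\delta_{V_R}$ is $\Lambda_0$-regular.*

(c) *Every $\Lambda$-regular law satisfies (1.1) with $A=A(\Lambda)$.*

The proof is in Appendix A. From now on $\Lambda\ge\Lambda_0$. Unless indicated otherwise, the positive constants $C,c,\delta$ depend only on $\kappa,V_R,V_F,\Lambda$.

### 1.3. Conditioning on the spike trains.

Let the $V^i_0$ be independent with laws $\pi^i_0$, and let $\mathcal G_t$ be generated by the spike trains up to time $t$. Define random laws $\pi_t^i$ as follows.

- Between spikes of the network, $\pi^i$ evolves as the law of an Ornstein–Uhlenbeck process conditioned not to have hit $V_F$. Let $\lambda^i_t$ be the corresponding hazard rate.
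- When neuron $j$ spikes, $\pi^j$ is replaced by $\delta_{V_R}$, and then all the laws are shifted by $-\kappa/n$.

**Lemma 1.2.** *Given $\mathcal G_t$, the potentials $V^i_t$ are independent with laws $\pi^i_t$. The process $M^i$ has $\mathcal G$-intensity $\lambda^i$.*

*If all $\pi_0^i\in\mathcal R_\Lambda$, then $\pi_t^i\in\mathcal R_\Lambda$ and $\lambda^i_t\le\Lambda$ for all $t$. In any case, this holds with $\Lambda_0$ once $t\ge1$ or neuron $i$ has spiked.*

*Proof.* Suppose that the conditional law is a product just after some spike. Until the next one the neurons move independently, and their hitting times have continuous laws. Knowing that nobody has spiked, or that $j$ spikes first at time $t$, imposes a separate condition on each path. The conditional law is therefore again a product, with the stated factors, and $j$ spikes at rate $\lambda^j$. Induction proves the first assertion.

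Each $\pi^i_t$ is the survival-conditioned law of a neuron started from $\pi^i_0$, or from its last reset, under the realized input. Lemma 1.1 gives the bounds. These bounds also exclude accumulation of spikes. ∎

In particular, given $\mathcal G_t$, the future is a network started from $\bigotimes_i\pi^i_t$. Variation of constants and the intensity bound give
$$
\mathbf E|V^i_t|\le\mathbf E|V^i_0|+C. \tag{1.2}
$$
Put $\rho^n_t=\frac1n\sum_i\pi^i_t$, and let $\Pi^i_t$ be the distribution function of $\pi^i_t$. For every nonrandom law $\nu$, conditional independence gives
$$
\mathbf E\|\mu^n_t-\nu\|^2=\mathbf E\|\rho^n_t-\nu\|^2+\frac1{n^2}\sum_i\mathbf E\int\Pi^i_t(1-\Pi^i_t)\,dx. \tag{1.3}
$$
By (1.2), the last term is at most $C\mathfrak m/n$.

The same conditioning applies to one neuron with a given input. If its initial law is in $\mathcal R_\Lambda$, its law stays there and $\mathbf EM_t$ is $\Lambda$-Lipschitz. It also shows that $p_\infty\in\mathcal R_{\Lambda_0}$.

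For an initial law in $\mathcal R_\Lambda$, consider the map that sends a nondecreasing $\Lambda$-Lipschitz function $m$ with $m(0)=0$ to $\mathbf EM$ under the input $\kappa m$. It is continuous for locally uniform convergence. Indeed, a Brownian path crosses a Lipschitz barrier as soon as it touches it, so the spike times converge almost surely, and the counts are dominated in law by Poisson variables. The Schauder–Tychonoff theorem yields a mean-field solution with $0\le N\le\Lambda$. It is unique by (3.5) below, and we denote it by $S_tp$.

## 2. The Green formula

### 2.1. The Green formula for the network.

Fix a mean-field solution $(p_t,N)$ in $\mathcal R_\Lambda$, and put $K=\kappa N$. We compare it with a pair $(\rho_t,\tilde N)$ of one of two kinds:

- **(D)** another mean-field solution in $\mathcal R_\Lambda$;
- **(N)** $\rho=\rho^n$ and $\tilde N=\frac1n\sum_i\lambda^i$, for a network with all $\pi^i_0\in\mathcal R_\Lambda$.

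Let $h_t=\rho_t-p_t$, and let $H_t$ be its distribution function. Let $u$ be a primitive of $\tilde N-N$, so that $|\dot u|\le\Lambda$. Introduce
$$
b_t=\mathbf 1_{(V_R,V_F)}+\kappa p_t,\qquad \beta_t(w)=\langle b_t,w_v\rangle=[w]+\kappa\langle p_t,w_v\rangle .
$$

**Lemma 2.1.** *Let $w(t,v)$ have bounded continuous derivatives $w_v,w_{vv}$ and be absolutely continuous in $t$, with $|w_t|\le C(1+|v|)$. Then*
$$
d\langle h,w\rangle=\langle h,w_t+\mathcal L_Kw\rangle\,dt-\big(\beta_t(w)+\kappa\langle h,w_v\rangle\big)\,du+d\zeta^w. \tag{2.1}
$$
*In case* (D), *$\zeta^w=0$. In case* (N), *with $w^-=w(t,\cdot-\kappa/n)$,*
$$
d\zeta^w=r^w\,dt+\sum_j\Delta^j\,(dM^j-\lambda^jdt),
$$
$$
\Delta^j=\langle\rho_{t-},w^--w\rangle+\tfrac1n\big(w^-(V_R)-\langle\pi^j_{t-},w^-\rangle\big),
$$
$$
r^w=\tilde N\langle\rho,n(w^--w)+\kappa w_v\rangle+\tilde N(w^--w)(V_R)-\frac1n\sum_j\lambda^j\langle\pi^j,w^--w\rangle .
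$$

*Proof.* Itô's formula gives
$$
\frac d{dt}\langle p,w\rangle=\langle p,w_t+\mathcal L_0w\rangle-N\big([w]+\kappa\langle p,w_v\rangle\big). \tag{2.2}
$$
In case (D) the same holds for $(\rho,\tilde N)$.

In case (N), between spikes,
$$
\frac d{dt}\langle\pi^i,w\rangle=\langle\pi^i,w_t+\mathcal L_0w\rangle+\lambda^i\big(\langle\pi^i,w\rangle-w(V_F)\big).
$$
At a spike of $j$, the quantity $\langle\rho,w\rangle$ jumps by $\Delta^j$. Compensating the jumps gives (2.2) for $(\rho,\tilde N)$ with the extra term $d\zeta^w$. Now subtract. ∎

**Remark 2.1.** Formula (2.2) remains true for bounded $w$ that are continuous on $\bar I$ and smooth only inside $I$, provided that $w_t+\mathcal L_Kw$ is integrable against $p_t\,dt$. To see this, stop each excursion at $V_F-\varepsilon$ and use dominated convergence.

### 2.2. The adjoint nonlocal problem.

**Lemma 2.2.** *If $w_t+\mathcal L_Kw=0$, then*
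$$
\frac d{dt}\beta_t(w)=\beta_t(w)-[(1+\mathcal L_0)w]. \tag{2.3}
$$

*Proof.* We have $(\partial_t+\mathcal L_K)w_v=w_v$. Hence (2.2) gives $\frac d{dt}\kappa\langle p,w_v\rangle=\kappa\langle p,w_v\rangle-K[w_v]$. Also $\frac d{dt}[w]=-[\mathcal L_0w]+K[w_v]$. Add the two identities. ∎

Suppose that $w$ satisfies the nonlocal condition $[(1+\mathcal L_0)w]=0$ and that $\beta_t(w)=0$ at one time. Then $\beta_t(w)$ vanishes identically, and the term of (2.1) that is linear in $u$ disappears. This is the adjoint problem of §4.

## 3. A priori estimates on a bounded time interval

### 3.1. An integral equation for the spike count.

Let $\Phi$ be the standard normal distribution function. For $0\le s<t\le1$, put $\sigma=t-s$ and
$$
w^{t,x}(s,v)=\Phi\bigg(\frac{x-e^{-\sigma}v+\int_s^te^{r-t}K(r)\,dr}{\sqrt{1-e^{-2\sigma}}}\bigg).
$$
This function solves $w_s+\mathcal L_Kw=0$ and tends to $\mathbf 1_{v<x}$ as $s\uparrow t$, for $v\ne x$. For functions of $x$ we write $|||f|||=\|f\|+|f(V_F)|$.

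For $j=1,2$, $\nu\in\mathcal R_\Lambda$ and $R\in L^2(I)$, we have
$$
\begin{gathered}
|||\langle\nu,\partial_v^jw\rangle|||\le C\sigma^{\frac14-\frac j2},\qquad
|||\langle R,\partial_v^jw\rangle|||\le C\sigma^{\frac14-\frac j2}\|R\|,\\
|||\partial_v^jw(s,V_F)|||\le C\sigma^{-3/4}.
\end{gathered}\tag{3.1}
$$
The $L^2$ parts follow from Gaussian scaling and Young's inequality. At $x=V_F$ we have
$$
|\partial_v^jw|\le C\sigma^{-j/2}e^{-(V_F-v)^2/C\sigma}.
$$
This proves the second bound. Together with (1.1) it gives $\langle\nu,|\partial^j_vw|\rangle\le C\sigma^{1-j/2}$, and so the first. For the third, note that at $x=v=V_F$ the argument of $\Phi$ is $O(\sqrt\sigma)$ and $\Phi''(0)=0$.

**Lemma 3.1.** *Choose the constant $u(0)$ so that $R_0\in L^2$, where $R_t=H_t-u(t)b_t$. The choice $u(0)=0$ is always allowed. Put*
$$
\alpha(t)=|||\langle R_0,w^{t,\cdot}_v(0)\rangle|||+|||\zeta_t^{w^{t,\cdot}}|||.
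$$
*Then, for $0<t\le1$, we have $\|b_t\|\le Ct^{-1/4}$ and*
$$
\|R_t\|+|u(t)|\le C\alpha(t)+C\int_0^t(t-s)^{-3/4}\alpha(s)\,ds. \tag{3.2}
$$

*Proof.* Put $k(s,x)=-\beta_s(w^{t,x})$. By (2.3) and (3.1),
$$
|||k|||\le C\sigma^{-1/4},\qquad |||\partial_sk|||\le C\sigma^{-3/4}.
$$
So $k(s,\cdot)$ converges in $L^2$ as $s\uparrow t$. Its weak limit is $b_t$, whence $\|b_t\|\le Ct^{-1/4}$. At $x=V_F$ we have $w(s,V_R)\to1$, $w(s,V_F)\to\frac12$ and $\langle p_s,w_v\rangle\to0$. Thus $k(s,V_F)\to\frac12$.

Apply (2.1), integrate $\int k\,du$ by parts, and use $\langle h,w\rangle=-\langle H,w_v\rangle$. This gives
$$
H_t(x)-u(t)k(t-,x)=-\langle R_0,w_v(0)\rangle-\int_0^tu\,\partial_sk\,ds-\kappa\int_0^t\langle h,w_v\rangle\,du+\zeta^w_t. \tag{3.3}
$$
As an element of $L^2$, the left side is $R_t$. At $x=V_F$ it equals $-u(t)/2$, since $H_t(V_F)=0$. Moreover,
$$
\langle h_s,w_v\rangle=-\langle R_s,w_{vv}\rangle-u(s)\big([w_v]+\kappa\langle p_s,w_{vv}\rangle\big).
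$$
By (3.1) and $|\dot u|\le\Lambda$, the locally integrable function $Y=\|R\|+|u|$ therefore satisfies
$$
Y(t)\le C\alpha(t)+C\int_0^t(t-s)^{-3/4}Y(s)\,ds. \tag{3.4}
$$
Iterating (3.4), as in [19, Lemma 7.1.1], gives (3.2). ∎

### 3.2. The error made in one step.

**Lemma 3.2.** *Let $u(0)=0$ and $0<t\le1$. In case* (D),
$$
|u(t)|+\|H_t\|\le Ct^{-1/2}\|H_0\|. \tag{3.5}
$$
*In case* (N),
$$
\mathbf E\big(u(t)^2+\|H_t\|^2\big)\le C\big(t^{-1}\|H_0\|^2+\mathfrak m/n\big). \tag{3.6}
$$

*Proof.* The first term of $\alpha(t)$ is at most $Ct^{-1/4}\|H_0\|$, and $\|H_t\|\le\|R_t\|+Ct^{-1/4}|u(t)|$. This proves (3.5).

In case (N), downward shifts of $\rho$, $\pi^j$ and $\delta_{V_R}$ are regular. So Taylor's formula and (3.1) give
$$
|||r^w|||\le Cn^{-1}\sigma^{-3/4},\qquad |||\langle\rho,w^--w\rangle|||\le Cn^{-1}\sigma^{-1/4}.
$$
Since $0\le w\le1$ and $\int|w^{t,x}(s,v)-w^{t,x}(s,v')|\,dx\le|v-v'|$, we get
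$$
|||\Delta^j|||^2\le Cn^{-2}\big(\sigma^{-1/2}+\langle\pi^j,|v|\rangle\big).
$$
The $n$ counting processes have no common jumps, and their intensities are at most $\Lambda$. The martingale isometry and (1.2) give
$$
\mathbf E|||\zeta_t^w|||^2\le C\mathfrak m\,t^{1/2}/n .
$$
Take $L^2(\mathbf P)$ norms in (3.2). The factor $t^{1/4}$ coming from the noise cancels the singularity of $\|b_t\|$, and (3.6) follows. ∎

## 4. A priori estimates for the adjoint nonlocal problem

### 4.1. Solvability and statement of the estimate.

In this section $s$ is reversed time, and $K(s)$ is any continuous function with values in $[0,K_*]$, where $K_*=\kappa\Lambda$. Consider the problem
$$
\phi_s=\mathcal L_K\phi\quad(v\in I),\qquad [(1+\mathcal L_0)\phi]=0. \tag{4.1}
$$
Put $\psi=\phi_v$, $\omega=\phi_{vv}$ and $g=(1+\mathcal L_0)\phi$. Then
$$
\psi_s=\mathcal L_K\psi-\psi,\qquad \omega_s=\mathcal L_K\omega-2\omega,\qquad g_s=\mathcal L_Kg-K\psi. \tag{4.2}
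$$
Since $g_v=\omega_v-v\omega$, the boundary condition reads
$$
\omega(V_F)=\omega(V_R)+\int_{V_R}^{V_F}v\,\omega\,dv. \tag{4.3}
$$

**Lemma 4.1.** *Let $\phi_0\in C^2(\bar I)$, and let $\omega_0=\phi_0''$ be bounded and satisfy (4.3). Then (4.1) has a solution with $\phi(0)=\phi_0$ such that $\omega$ is continuous and bounded on each $[0,s_1]\times\bar I$. On such a set,*
$$
|\omega_v|\le C_{s_1}\big(1+(V_F-v)^{-1}+s^{-1/2}\big)\sup|\omega|. \tag{4.4}
$$

*Proof.* Take $e^{-s}v-\int_0^se^{-r}K\,dr$ and $(1-e^{-2s})/2$ as new variables. Then $e^{2s}\omega$ solves the heat equation in a domain with a $C^1$ lateral boundary. So the Dirichlet problem with continuous data is solvable, and (4.4) is the interior gradient estimate.

A solution with zero initial data and boundary data bounded by $1$ is bounded by the barrier $e^{\gamma(v-V_F)}+C_\gamma s$. Take $\gamma$ large and then the time interval short. The map from the boundary data to the right side of (4.3) becomes a contraction. The length of the interval does not depend on the data, so $\omega$ exists for all $s$.

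Integrate $\omega$ twice from an interior point. The residual $\phi_s-\mathcal L_K\phi$ is affine in $v$. It vanishes when the two constants of integration solve the corresponding linear ordinary differential equations. ∎

**Theorem 4.1.** *There are $C$ and $\delta\in(0,\frac12)$, independent of $K$, such that*
$$
\|\omega(s)\|_\infty\le Ce^{-\delta s}\|\omega_0\|_\infty .
$$

### 4.2. Proof in the case $V_R\ge0$.

Put $\Omega=\theta_1+c$. Then $e^{-s}\Omega$ is a supersolution of the equation for $\omega$. For small $c>0$,
$$
\Omega(V_F)-\Omega(V_R)-\int_{V_R}^{V_F}v\,\Omega\,dv=L-c\int_{V_R}^{V_F}v\,dv>0.
$$
The weight $v$ in (4.3) is nonnegative. Hence, on any bounded time interval, the boundary values of $e^s|\omega|/\Omega$ are at most a fixed fraction of its supremum. By the maximum principle, this supremum equals the supremum at $s=0$. Since $\Omega$ is bounded above and below on $I$, the theorem follows.

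### 4.3. Proof in the case $V_R<0$.

Now the weight in (4.3) takes negative values. We recover a maximum principle by adding a shift variable $y\ge0$.

**1) The extended problem.** Put $V_*=\min(V_F,0)$. Let $X$ be the disjoint union of the quadrant $\{(x,y):x\le V_F,\ y\ge0\}$ and a half-line $\{y\ge0\}$. The restriction of a function $F$ on $X$ to the half-line is written $F^\flat$. Define
$$
F(x,y)=\begin{cases}\omega(x-y)-x\psi(x-y)+\phi(x-y),&x\le0,\\[2pt] e^{-x^2/2}\omega(x-y)+\phi(-y),&x\ge0,\end{cases}
\qquad F^\flat(y)=\phi(V_*-y).
$$
Adding a constant to $\phi$ adds the same constant to $F$. When $V_F>0$, the two expressions agree at $x=0$ together with two $x$-derivatives.

Away from the corner $o=(V_F,0)$ we have $F_s=\mathcal AF$, where
$$
\begin{aligned}
\mathcal AF&=F_{xx}+|x|F_x+(K-y)F_y+\mathbf 1_{x>0}\big(F(0,y)-F\big)&&(x<V_F),\\
\mathcal AF&=F_{yy}+(K+2V_*-y)F_y-|V_F|F_x+\big(2+(V_F)_+^2\big)(F^\flat-F)&&(x=V_F,\ y>0),\\
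(\mathcal AF)^\flat&=(K-y)F^\flat_y+F(V_*,y)-F^\flat .
\end{aligned}
$$
To check the first and third lines, note that $\chi(s,x,y)=\phi(s,x-y)$ satisfies $\chi_s=\mathcal L_0\chi+(K-y)\chi_y$, with $\mathcal L_0$ acting in $x$. For $x\le0$ we have $F=(1+\mathcal L_0)\chi$. For $x>0$, the function $z=e^{-x^2/2}\chi_{xx}$ satisfies
$$
e^{-x^2/2}(\mathcal L_0\chi)_{xx}=z_{xx}+xz_x-z,
$$
and $\mathcal L_0\chi=z$ at $x=0$.

For the second line, use (4.2). If $V_F\le0$, it gives
$$
F_s=F_{yy}+(K+V_F-y)F_y-2\omega+V_F\psi,
$$
and one substitutes $\psi=-F_x-F_y$ and $\omega=F-F^\flat+V_F\psi$. If $V_F>0$, it gives
$$
F_s=F_{yy}+(K-y)F_y-e^{-V_F^2/2}(V_F\omega_v+2\omega),
$$
and one substitutes $e^{-V_F^2/2}\omega=F-F^\flat$ and $e^{-V_F^2/2}(\omega_v-V_F\omega)=F_x$.

Let $\Omega(x)=e^{x_+^2/2}$. Integration by parts shows that
$$
g(x)=\Omega(x)F(x,0)-\int_{V_R}^x\Omega'(\xi)F(\xi,0)\,d\xi\qquad(V_R\le x\le V_F).
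$$
So the boundary condition becomes
$$
F(o)=\langle\varpi,F\rangle,\qquad \varpi=\frac{\delta_{V_R}+\Omega'(x)\,dx}{\Omega(V_F)}\ \text{ on }[V_R,V_F]\times\{0\}. \tag{4.5}
$$
Here $\varpi$ is a probability measure with an atom at $(V_R,0)$.

**2) Comparison functions.** Take a smooth $q(x)\ge0$ that vanishes on $[V_R,V_F]$ and equals $x^2$ near $-\infty$. Put $W=1+q(x)+y^2$ and $W^\flat=1+y^2$. Then $W=1$ on the support of $\varpi$, and
$$
\mathcal AW\le C_0-W,\qquad \mathcal A(W^2)\le CW^2 .
$$

We use the following comparison principle. *Suppose that $|G|\le CW$ on bounded time intervals, $G(0)\ge0$, and $G_s\ge\mathcal AG$ away from $o$. Suppose also that at each time either $G(o)\ge0$ or $G(o)\ge\langle\varpi,G\rangle$. Then $G\ge0$.*

Indeed, since $K\ge0$, the value of $\mathcal A$ on any function is nonnegative at a global minimum other than $o$. So, for large $C'$, the first zero of $G+\varepsilon e^{C's}W^2$ cannot occur away from $o$. A zero at $o$ is impossible under the first alternative. Under the second, it forces a zero at $(V_R,0)$.

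Next put
$$
U=e^{\gamma(x-y)},\qquad U^\flat=(2+\gamma K_*)^{-1}e^{\gamma(V_*-y)}.
$$
The three lines defining $\mathcal A$ show that $\mathcal AU\ge U$ for large $\gamma$. Let $\Psi=W+B(e^{\gamma V_F}-U)$, with $B$ so large that $BU\ge C_0$ on the compact set $\{W\le2C_0\}$. Then $\mathcal A\Psi\le-W/2$. Hence, for some $C_2\ge1$ and $c_2\in(0,1)$,
$$
W\le\Psi\le C_2W,\qquad \mathcal A\Psi\le-c_2\Psi\quad\text{away from }o. \tag{4.6}
$$

**3) Decrease of the oscillation.** Suppose that $|F(0)|\le1+\eta W$, with $\eta>0$ to be chosen. Comparison with $1+\eta\big(e^{-s}W+C_0(1-e^{-s})\big)$ gives
$$
|F(s)|\le1+\eta C_0+\eta e^{-s}W. \tag{4.7}
$$
Fix compact intervals $J'\Subset J\subset(-\infty,V_*)$ centred at $V_R$. By (4.7), there is $C_1\ge C_0$ such that $|F|\le A:=1+C_1\eta$ at all times on the support of $\varpi$ and at the points $(v,0)$ and $(V_*,V_*-v)$, $v\in J$.

On $J$ we have $g(v)=F(v,0)$ and $(V_*-v)\psi(v)=g(v)-F(V_*,V_*-v)$. By (4.2), the function $z=A+g\ge0$ therefore satisfies
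$$
z_s\ge\mathcal L_Kz-\frac K{V_*-v}\,z\qquad(v\in J).
$$
We apply the weak Harnack inequality [20] in the following form. For every $s_1>1$, a nonnegative supersolution of such an equation satisfies, at $V_R$ and for $1\le s\le s_1$,
$$
z(s,V_R)\ge c\cdot\big(\text{mean of }z\text{ over }[\tfrac14,\tfrac12]\times J'\big).
$$
Here $c>0$ depends only on $s_1$, $J$, $J'$ and the bounds for the coefficients.

After changing the sign of $\phi$ if necessary, the mean of $g$ is nonnegative, so that of $z$ is at least $1$. Then (4.5) gives
$$
F(s,o)+A\ge\varepsilon\qquad(1\le s\le s_1),
$$
with $\varepsilon\in(0,1]$ depending on $s_1$ but not on $\eta$. By (4.6), (4.7) and comparison from time $1$,
$$
F(s)+A\ge\varepsilon-(\varepsilon+\eta)e^{-c_2(s-1)}\Psi\qquad(1\le s\le s_1).
$$
Together with (4.7), this yields
$$
|F(s_1)-\varepsilon/2|\le A-\varepsilon/2+(\varepsilon+\eta)C_2e^{-c_2(s_1-1)}W.
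$$
First choose $s_1$ so that $(4C_1+1)C_2e^{-c_2(s_1-1)}\le\frac12$. This determines $\varepsilon$. Then put $\eta=\varepsilon/(4C_1)$. The right side is at most $(1-\varepsilon/4)(1+\eta W)$.

Thus the seminorm $\inf_c\sup_X|F-c|/(1+\eta W)$ decreases by a fixed factor in time $s_1$. By (4.7), it decays exponentially.

**4) Return to $\omega$.** Adding an affine function to $\phi_0$ does not change $\omega$. So we may assume $|F(0)|\le C\|\omega_0\|_\infty W$.

If $V_F\ge0$, then $\omega(V_F)=e^{V_F^2/2}\big(F(o)-F^\flat(0)\big)$. If $V_F<0$, then $\mathcal L_0\phi(v)=F(v,0)-F^\flat(V_F-v)$, and
$$
\omega(V_F)=\mathcal L_0\phi(V_F)+V_Fe^{V_F^2/2}\int_Ie^{-v^2/2}\mathcal L_0\phi\,dv .
$$
In both cases $|\omega(s,V_F)|\le Ce^{-\delta s}\|\omega_0\|_\infty$. The maximum principle for $\omega$ completes the proof. ∎

### 4.4. Estimates in $L^2$.

Let $\mathcal X$ be the space of $\psi\in C^1(\bar I)$ for which
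$$
\|\psi\|_{\mathcal X}=\|\psi\|+\|\psi'\|+\|\psi'\|_\infty<\infty .
$$

**Lemma 4.2.** *If $\psi_0=\phi_0'\in\mathcal X$ in Lemma 4.1, then*
$$
\|\psi(s)\|\le Ce^{-\delta s}\|\psi_0\|_{\mathcal X},\qquad \|\psi(s)\|_{\mathcal X}\le C\|\psi_0\|_{\mathcal X}.
$$

*Proof.* Let $\|\psi_0\|_{\mathcal X}=1$. By (4.1),
$$
\frac d{ds}[\phi]=-[\phi]-K\int_{V_R}^{V_F}\omega\,dv .
$$
Theorem 4.1 therefore gives $|[\phi]|\le Ce^{-\delta s}$. Since $[\phi]=L\psi(V_F)+O(\|\omega\|_\infty)$, we obtain $|\psi(s,V_F)|\le Ce^{-\delta s}$.

By the maximum principle, $|\psi|$ is bounded by $Ce^{-\delta s}\theta_{1-\delta}$ plus the solution of the same equation on the whole line with data $|\psi_0|\mathbf 1_I$. The first function is in $L^2(I)$, because $\delta<\frac12$. The second has $L^2$ norm at most $e^{-s/2}$. The same argument with $\theta_2$ bounds $\|\omega(s)\|$. ∎

## 5. Contraction of the mean-field flow

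**Theorem 5.1.** *For all $p,q\in\mathcal R_\Lambda$ and all integers $T\ge0$,*
$$
\|S_Tp-S_Tq\|\le Ce^{-\delta T}\|p-q\|.
$$

*Proof.* The set $\mathcal R_\Lambda$ is convex. By (3.5), $S_T$ is Lipschitz along the segment from $p$ to $q$, so it suffices to bound its local Lipschitz constant there.

Fix a point of the segment as the datum of $p_t$. Let the datum of $\rho_t$ be another point of the segment, at distance $\varepsilon\to0$. We are in case (D). Take $u(0)=0$ and $T\ge1$. Steps of length between $\frac12$ and $1$ in (3.5) give
$$
\|H_1\|\le C\varepsilon,\qquad \|H_t\|+|u(t)|\le C_T\varepsilon\quad(1\le t\le T). \tag{5.1}
$$

**1)** We claim that
$$
|\langle H_T,\psi\rangle|\le\big(Ce^{-\delta T}\varepsilon+C_T\varepsilon^{3/2}\big)\|\psi\|_{\mathcal X}\qquad\text{if }\langle b_T,\psi\rangle=0. \tag{5.2}
$$
Let $\|\psi\|_{\mathcal X}=1$. Fix a nonzero smooth $\xi\ge0$ with compact support in $(V_R,V_F)$. We may assume that $\psi'$ satisfies (4.3). This is achieved by adding to $\psi'$ a bounded bump with small support at $V_F$, and to $\psi$ a small multiple of $\xi$ that preserves the constraint. The change is arbitrarily small in $L^2$ and bounded in $\mathcal X$.

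Suppose first that $K$ is continuous. Solve (4.1) in the time $s=T-t$, with $\phi_v=\psi$ at $t=T$. By (2.3), $\beta_t(\phi)=0$ for all $t$. With $e(t)=\langle h_t,\phi_v\rangle$, the Green formula (2.1) becomes
$$
\langle H_T,\psi\rangle=\langle H_1,\phi_v|_{t=1}\rangle+\kappa\int_1^Te\,du .
$$
The first term on the right is at most $Ce^{-\delta T}\varepsilon$, by Lemma 4.2 and (5.1).

For the second, note that $|e|=|\langle H,\omega\rangle|\le C_T\varepsilon$. Formula (2.1) for $\phi_v$, justified by Remark 2.1, gives
$$
\dot e=e-f\dot u,\qquad f=\int_{V_R}^{V_F}\omega\,dv+\kappa\langle\rho,\omega\rangle .
$$
Integrating by parts, we obtain
$$
\int_1^Te\,du=\frac12\int_1^Tf\,d(u^2)+O(\varepsilon^2).
$$

The function $f$ is bounded in $C^{1/2}[1,T]$ by a constant $C_T$. For its first term, test the equation for $\omega$ against a cutoff of $(V_R,V_F)$ with transition width $r$. The increment over a time $\sigma$ is then $O(r+\sigma/r)$, and we take $r$ of order $\sqrt\sigma$. For its second term, Remark 2.1 gives
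$$
\frac d{dt}\langle\rho,\omega\rangle=2\langle\rho,\omega\rangle-\tilde N[\omega]-\kappa\dot u\langle\rho,\omega_v\rangle .
$$
This is $O(1+(T-t)^{-1/2})$, by (4.4) and (1.1).

We have $u^2\le C_T\varepsilon^2$ and $|(u^2)'|\le C_T\varepsilon$. Mollifying $f$ at scale $\varepsilon$ therefore gives $|\int f\,d(u^2)|\le C_T\varepsilon^{3/2}$. This proves (5.2).

If $K$ is only measurable, solve (4.1) with a continuous $K'$ taking values in $[0,K_*]$. None of the bounds above depends on $K'$. The identities for $\beta_t(\phi)$, $\langle h,\phi\rangle$ and $e$ acquire errors bounded by $C_T\|K-K'\|_{L^1}$. Let these errors tend to zero.

**2)** Apply Lemma 3.1 on $[T,T+1]$, with the initial value of $u$ now chosen as $\langle H_T,\xi\rangle/\langle b_T,\xi\rangle$. Call the corresponding initial remainder $R$. Since $\|b_T\|\le C$ and $\langle b_T,\xi\rangle\ge\int\xi$, we have $\|R\|\le C\|H_T\|$. For any $\psi\in\mathcal X$,
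$$
\langle R,\psi\rangle=\Big\langle H_T,\ \psi-\frac{\langle b_T,\psi\rangle}{\langle b_T,\xi\rangle}\,\xi\Big\rangle .
$$
Hence the bound (5.2) holds for $\langle R,\psi\rangle$ with no constraint on $\psi$.

Fix $t_0\in(0,\frac12)$. For $t\le t_0$ we use $\alpha(t)\le Ct^{-1/4}\|H_T\|$. For $t\ge t_0$, the functions $w^{t,V_F}_v(0,\cdot)$ and $\int\varphi(x)w_v^{t,x}(0,\cdot)\,dx$, with $\|\varphi\|\le1$, are bounded in $\mathcal X$. So (5.2) bounds $\alpha(t)$ for these $t$. Estimate (3.2) now gives
$$
\|H_{T+1}\|\le Ct_0^{3/4}\|H_T\|+C_{t_0}\big(e^{-\delta T}\varepsilon+C_T\varepsilon^{3/2}\big).
$$
Choose $t_0$ with $Ct_0^{3/4}\le e^{-1}$. The numbers $Y_T=\limsup_{\varepsilon\to0}\|H_T\|/\varepsilon$ satisfy $Y_1\le C$ and $Y_{T+1}\le e^{-1}Y_T+Ce^{-\delta T}$. Hence $Y_T\le Ce^{-\delta T}$. ∎

## 6. The mean-field limit on an infinite time interval

### 6.1. Independent initial potentials.

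**Theorem 6.1.** *Let $\kappa\ge0$ and $V_R<V_F$. Let $p$ be a law on $I$ with a finite first moment that satisfies (1.1), and let $(p_t,N)$ be the mean-field solution starting from $p$. Suppose that the $V^i_0$ are independent with law $p$. Then, for all $n\ge1$,*
$$
\sup_{t\ge0}\mathbf E\|\mu^n_t-p_t\|^2+\sup_{t\ge0}\mathbf E\Big|\ell^n_{t+1}-\ell^n_t-\int_t^{t+1}N\,ds\Big|^2\le\frac{C\mathfrak m}n,
$$
*where $C$ depends only on $\kappa,V_R,V_F$ and the constant $A$ in (1.1).*

*Proof.* By Lemma 1.1, $p\in\mathcal R_\Lambda$. We first consider any network with all $\pi^i_0\in\mathcal R_\Lambda$.

Given $t>0$, choose $0=t_0<t_1<\dots<t_m=t$ with $t_1\le1$ and all later steps equal to $1$. The laws $\rho^n_{t_j}$ belong to $\mathcal R_\Lambda$. So a telescoping sum and Theorem 5.1 give, almost surely,
$$
\|\rho^n_t-S_t\rho^n_0\|\le C\sum_{j=1}^me^{-\delta(m-j)}\big\|\rho^n_{t_j}-S_{t_j-t_{j-1}}\rho^n_{t_{j-1}}\big\|.
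$$
Condition on $\mathcal G_{t_{j-1}}$ and apply (3.6) with $H_0=0$. By (1.2), each norm on the right has mean square at most $C\mathfrak m/n$. Therefore
$$
\sup_{t\ge0}\mathbf E\|\rho^n_t-S_t\rho^n_0\|^2\le C\mathfrak m/n. \tag{6.1}
$$
In the situation of the theorem $\rho_0^n=p$, and (1.3) gives the first bound.

For the second, apply (3.6) on $[t,t+1]$, conditionally on $\mathcal G_t$, and use (6.1). This bounds $\int_t^{t+1}(\tilde N-N)\,ds$. The martingale $\ell^n-\int\tilde N\,ds$ has variance at most $\Lambda/n$ over this interval. ∎

### 6.2. Arbitrary initial potentials.

**Theorem 6.2.** *There are $C,c,\delta>0$, depending only on $\kappa,V_R,V_F$, such that for every $n$ and every distribution of $V_0$ with $\mathfrak m<\infty$,*
$$
\mathbf E\|\mu^n_t-p_\infty\|^2\le C\mathfrak m\Big(e^{-2\delta t}+\frac1n\Big)\qquad(t\ge0).
$$
*Moreover, $\mathbf E\|\mu^n_t-\nu\|^2\ge c/n$ for all $t\ge2$ and every nonrandom law $\nu$.*

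*Proof.* Conditioning on $V_0$, we may take the $\pi^i_0$ to be point masses. For $t\le1$ the upper bound follows from (1.2).

For $t>1$, choose $t'\in[1,2)$ with $t-t'$ an integer. All $\pi^i_{t'}$ lie in $\mathcal R_{\Lambda_0}$, by Lemma 1.2. Apply (6.1) from time $t'$, and apply Theorem 5.1 to $\rho^n_{t'}$ and $p_\infty$. This gives
$$
\mathbf E\|\rho^n_t-p_\infty\|^2\le C\mathfrak m\,(e^{-2\delta t}+1/n). \tag{6.2}
$$
The upper bound follows from (1.3).

Now let $t\ge2$. With probability at least $e^{-\Lambda_0}$, neuron $i$ does not spike in $[t-1,t]$. On this event $\pi^i_t$ has a density bounded by a constant. Indeed, the Gaussian transition density over time $1$ is bounded, and the survival probability by which we divide is at least $e^{-\Lambda_0}$. Hence $\int\Pi^i_t(1-\Pi^i_t)\,dx\ge c$ on this event, and (1.3) gives the lower bound. ∎

## 7. The long-run firing rate of a finite network

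**Theorem 7.1.** *Let $\mathfrak m<\infty$, and let $f\in C^\infty(\bar I)$ be constant near $-\infty$. Then*
$$
\limsup_{T\to\infty}\Big|\frac{\mathbf E\ell^n_T}T-N_\infty\Big|\le\frac{C\mathfrak m}n,\qquad
\limsup_{T\to\infty}\Big|\frac1T\int_0^T\mathbf E\langle\mu^n_t-p_\infty,f\rangle\,dt\Big|\le\frac{C_f\mathfrak m}n .
$$

*Proof.* Condition on $V_0$ as before. For $t\ge1$, use case (N) with the reference solution $p_\infty$ and $K=\kappa N_\infty$. Write $\overline Z=T^{-1}\int_1^T\mathbf EZ_t\,dt$. The sign $\approx$ will mean equality up to $O(\mathfrak m/n)$ and terms that vanish as $T\to\infty$. By (6.2), $\overline{\|h\|^2}\approx0$.

Define
$$
\psi_f(v)=e^{(v+K)^2/2}\int_{-\infty}^ve^{-(x+K)^2/2}f(x)\,dx,
$$
and let $\phi_f$ be a primitive of $\psi_f$. Then $\mathcal L_K\phi_f=f$ and $\mathcal L_K\psi_f=\psi_f+f'$. Near $-\infty$, the function $\psi_f$ is a multiple of $\psi_1=\theta_1(\cdot+K)$.

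Thus $\psi_f$, $\psi_f'$ and $\mathcal L_K\psi_f$ are bounded and have derivatives in $L^2(I)$. Their pairings with $h$ are $O(\|h\|)$. For $w=\psi_f$, both $r^w$ and $\Delta^j$ are $O(1/n)$.

Apply the product rule and (2.1) to the bounded process $\langle h,\psi_f\rangle\langle h,\psi_1\rangle$. The jumps contribute $O(1/n)$ per unit time. Terms quadratic in $h$ are controlled by $|\dot u|\le\Lambda_0$ and (6.2). What remains is
$$
\beta(\psi_1)\,\overline{\dot u\langle h,\psi_f\rangle}+\beta(\psi_f)\,\overline{\dot u\langle h,\psi_1\rangle}\approx0 .
$$
Since $\psi_1$ is increasing, $\beta(\psi_1)>0$. Taking first $f=1$ and then a general $f$, we get $\overline{\dot u\langle h,\psi_f\rangle}\approx0$.

Now apply (2.1) to $\phi_f$. By (1.2) the endpoint terms are bounded, so
$$
\overline{\langle h,f\rangle}\approx\beta(\phi_f)\,\overline{\dot u}.
$$
For $f=1$ the left side is zero and $\beta(\phi_1)>0$. Hence $\overline{\dot u}\approx0$, and then $\overline{\langle h,f\rangle}\approx0$ for every $f$. It remains to note that $\mathbf E\mu^n_t=\mathbf E\rho^n_t$ and $\frac d{dt}\mathbf E\ell^n_t=N_\infty+\mathbf E\dot u$. ∎

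## Appendix A. Estimates of hazard rates

We prove Lemma 1.1. Constants here depend only on $V_F$.

Before the first spike, the process $e^tV_t+\int_{[0,t]}e^rda$ is a Brownian motion started at $x=V_0$ and run with the clock $\sigma(t)=e^{2t}-1$. The neuron spikes when this process meets the barrier
$$
\Gamma(t)=e^tV_F+\int_{[0,t]}e^rda .
$$
In particular, $\Sigma(t)=\mathbf P(\tau>t)$ is positive and continuous.

The barrier is at least $V_F-|V_F|\sigma(t)/2$. The formulas for Brownian motion with constant drift therefore give, for any input and $0<t\le1$,
$$
\mathbf P_x(\tau\le t)\le Ce^{-(V_F-x)^2/Ct},\qquad \mathbf P_x(\tau>1)\ge c\min(1,V_F-x). \tag{A.1}
$$

Let $q_t(x,v)$ be the density of $V_t$ on $\{\tau>t\}$, for $t\le1$. Since $a$ is nondecreasing, for $s\le t$ we have
$$
\Gamma(s)\le\Gamma(t)+|V_F|\big(\sigma(t)-\sigma(s)\big)/2 .
$$
The right side is a straight line in Brownian time. The bridge corresponding to $V_t=v$ starts at a distance $d_0\ge V_F-x$ below this line and ends at the distance $d_1=e^t(V_F-v)$. It avoids the line with probability $1-e^{-2d_0d_1/\sigma}\le2d_0d_1/\sigma$, where $\sigma=\sigma(t)$. Hence
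$$
q_t(x,v)\le Cd_0d_1\sigma^{-3/2}\exp\Big(-\frac{(d_0-d_1-|V_F|\sigma/2)^2}{2\sigma}\Big).
$$
It follows that
$$
q_t(x,v)\le C\,\frac{V_F-v}t\,e^{-(V_F-x)^2/Ct}\qquad\text{if }V_F-v\le\sqrt t. \tag{A.2}
$$
Also $q_t\le Ct^{-1/2}$. So, for all $v$,
$$
q_t(x,v)\le C(V_F-v)/t. \tag{A.3}
$$

Suppose that the density at time $t$ on $\{\tau>t\}$ is at most $B(V_F-v)$ near $V_F$. Then (A.1) and the Markov property give
$$
\limsup_{h\downarrow0}\frac{\Sigma(t)-\Sigma(t+h)}h\le CB. \tag{A.4}
$$
Since $\Sigma$ is continuous, it suffices to bound the left side of (A.4) by $\Lambda\Sigma(t)$.

**(a)** Let $t_*\in(0,1]$ maximize $\sqrt t\,\Sigma(t)$ on $[0,1]$. Then $\Sigma(t_*/2)\le\sqrt2\,\Sigma(t_*)$. By (A.3), applied from time $t_*/2$, the surviving mass within distance $r$ of $V_F$ at time $t_*$ is at most $Cr^2\Sigma(t_*)/t_*$. For $r=c\sqrt{t_*}$ this is at most $\Sigma(t_*)/2$. By (A.1),
$$
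\Sigma(1)\ge c\sqrt{t_*}\,\Sigma(t_*)\ge c'\,\Sigma(\tfrac12).
$$
The initial law was arbitrary, so $\Sigma(t-\frac12)\le C\Sigma(t)$ for all $t\ge1$. Now (A.3) and (A.4) bound the hazard rate by a constant for $t\ge1$, under every input. This is (a).

**(b)** By (1.1), (A.2) and (A.4), the left side of (A.4) is at most $CA$ for $0<t\le1$. Half of the mass of $\pi$ lies below $V_F-(2A)^{-1/2}$, so (A.1) gives $\Sigma(1)\ge c(A)>0$. Later times are covered by (a). The law $\delta_{V_R}$ satisfies (1.1) with $A=L^{-2}$, and we enlarge $\Lambda_0$ accordingly.

**(c)** Let $r\le1$. With zero input, a neuron started in $[V_F-r,V_F)$ spikes before time $r^2$ with probability at least $c$. Hence $c\,\pi([V_F-r,V_F))\le\Lambda r^2$. For $r>1$ the bound is trivial. ∎

## References

1. N. Brunel, V. Hakim, Fast global oscillations in networks of integrate-and-fire neurons with low firing rates, *Neural Comput.* 11 (1999).
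2. M. J. Cáceres, J. A. Carrillo, B. Perthame, Analysis of nonlinear noisy integrate & fire neuron models: blow-up and steady states, *J. Math. Neurosci.* 1 (2011).
3. J. A. Carrillo, P. Roux, Nonlinear partial differential equations in neuroscience: from modelling to mathematical theory, arXiv:2501.06015.
4. F. Delarue, J. Inglis, S. Rubenthaler, E. Tanré, Particle systems with a singular mean-field self-excitation. Application to neuronal networks, *Stochastic Process. Appl.* 125 (2015).
5. J. Inglis, D. Talay, Mean-field limit of a stochastic particle system smoothly interacting through threshold hitting-times and applications to neural networks with dendritic component, *SIAM J. Math. Anal.* 47 (2015).
6. B. Hambly, A. Petronilia, C. Reisinger, A. Søjmark, A stochastic Fokker–Planck equation for the mean-field limit of a population of noisy integrate-and-fire neurons, arXiv:2607.11685.
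7. F. Delarue, A. Tse, Uniform in time weak propagation of chaos on the torus, *Ann. Inst. H. Poincaré Probab. Statist.* 61 (2025).
8. P. Cardaliaguet, M. Cirant, J. Jackson, P. E. Souganidis, Uniform in time weak convergence for a Fleming–Viot particle system with hard killing, arXiv:2609.22561.
9. J. A. Carrillo, M. d. M. González, M. P. Gualdani, M. E. Schonbek, Classical solutions for a nonlinear Fokker–Planck equation arising in computational neuroscience, *Comm. Partial Differential Equations* 38 (2013).
10. J. A. Carrillo, B. Perthame, D. Salort, D. Smets, Qualitative properties of solutions for the noisy integrate and fire model in computational neuroscience, *Nonlinearity* 28 (2015).
11. M. J. Cáceres, J. A. Cañizo, A. Ramos-Lora, On the asymptotic behavior of the NNLIF neuron model for general connectivity strength, arXiv:2401.13534.
12. Global contraction and relaxation in inhibitory noisy integrate-and-fire networks, arXiv:2612.15302.
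13. P. Gurevich, Nonlocal problems for elliptic equations in dihedral angles and the Green formula, arXiv, April 2014.
14. W. Gerstner, W. M. Kistler, *Spiking Neuron Models*, Cambridge University Press, 2002.
15. P. Brémaud, *Point Processes and Queues*, Springer, 1981.
16. R. Fortet, Les fonctions aléatoires du type de Markoff associées à certaines équations linéaires aux dérivées partielles du type parabolique, *J. Math. Pures Appl.* 22 (1943).
17. M. Hairer, J. C. Mattingly, Yet another look at Harris' ergodic theorem for Markov chains, *Progr. Probab.* 63 (2011).
18. P. Del Moral, A. Guionnet, On the stability of interacting processes with applications to filtering and genetic algorithms, *Ann. Inst. H. Poincaré Probab. Statist.* 37 (2001).
19. D. Henry, *Geometric Theory of Semilinear Parabolic Equations*, Springer, 1981.
20. N. S. Trudinger, Pointwise estimates and quasilinear parabolic equations, *Comm. Pure Appl. Math.* 21 (1968).
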